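\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bF}{\mathbf F}
\newcommand{\cz}{\mathcal Z}
\newcommand{\co}{\mathcal O}
\newcommand{\cg}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\rest}{\mathbin{\llcorner}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ogf}{\otimes_{G\mathcal F}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Equivariant cycle groups, their homotopy types, and applications}
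\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group and $X$ a compact $G$-manifold. For every $k$, the homotopy groups of the space of invariant $k$-cycles on $X$ are shown to be sums of Bredon homology groups, one for each orbit dimension up to $k$. When $G$ is finite, $k$-cycles with coefficients in any Mackey functor are constructed, and they satisfy an $RO(G)$-graded Almgren theorem. An invariant cycle in a representation is shown to have an invariant filling whose mass is within a constant factor of the least possible. As an application, a closed Riemannian $G$-manifold carries a nonzero invariant stationary integral varifold in every dimension between that of its principal orbits and its own.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Dold-Thom theorem \cite{dt} recovers the homology of a space from the topological group of its $0$-cycles. Almgren \cite{alm} discovered that cycles of any dimension will do. If $\cz_k(X;\bz)$ is the group of integral $k$-cycles on a compact manifold, with the flat topology, then
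\begin{equation}\label{classical}
\pi_j\,\cz_k(X;\bz)\cong H_{j+k}(X;\bz).
\end{equation}
This isomorphism attaches homology classes to families of algebraic cycles. It is also the foundation of the Almgren-Pitts construction of minimal varieties \cite{varifolds,pitts}. The purpose of this paper is to carry both the isomorphism and the construction over to actions of compact Lie groups, in all codimensions.

For $k=0$ and a finite group $G$ the equivariant theory is well understood. Following \cite{ds,n}, dos Santos and Nie \cite{dsn} attached to a $G$-CW complex $X$ and a Mackey functor $M$ a topological Mackey functor $X\otimes M$, whose homotopy groups are the $RO(G)$-graded homology groups of $X$. At the other extreme, Wang \cite{w1,w2} proved the analogue of \eqref{classical} for invariant hypersurfaces modulo $2$. That result belongs to the equivariant min-max theory of hypersurfaces, developed in \cite{pr,ket,liu,w1}.

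The hypersurface case is special because a small cycle has only one small filling, which is therefore invariant. In higher codimension fillings are not unique, and they cannot be averaged without losing integrality. Even area minimizers can break the symmetry of their boundary \cite{morgan}, in contrast with Lawson's theorem in codimension one \cite{lawson}. When $\dim G>0$ there is a second difficulty: a whole orbit may be a chain, and such a chain cannot be cut into smaller invariant pieces.

Some notation is needed to state the results. Throughout, $G$ is a compact Lie group. A \emph{$G$-compactum} is a compact invariant subset of an orthogonal representation, and the morphisms between $G$-compacta are the Lipschitz $G$-maps. A \emph{$G$-manifold} is smooth and compact, possibly with boundary, and is regarded as a $G$-compactum through an equivariant embedding. We write $X_{\le d}$ for the union of the orbits of dimension at most $d$, which is closed. The letter $A$ stands for $\bz$ or for $\bz/p$ with $p$ prime, and $G$ acts on $A$ through a continuous homomorphism $G\to\{\pm1\}$. For each $d$ there is a covariant coefficient system
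\begin{equation}\label{Od}
\co_d(G/H)=\begin{cases}H_d(G/H;A)^G&\text{if }\dim G/H=d,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

After setting up the constructions in Section~2, we prove the following.
\begin{enumerate}[(i)]
\item For every $G$-manifold $X$ and all $j,k\ge0$, there is a natural isomorphism (Theorem~\ref{main})
$$
\pi_j\bigl(\cz_k(X;A)^G\bigr)\cong\bigoplus_{d\le k}H^G_{j+k-d}(X;\co_d),
$$
where the groups on the right are Bredon-Illman homology groups.
\item For finite $G$, the $k$-cycles with coefficients in a Mackey functor $M$ form a topological Mackey functor $\cz_k(X;M)$, and for every representation $V$ (Theorem~\ref{rog})
$$
\pi^\cg_V\,\cz_k(X;M)\cong H^G_{V+k}(X;M).
$$
\item For each orthogonal representation there is a constant $c$ such that an invariant cycle which bounds a chain of mass $m$ also bounds an invariant chain of mass at most $cm$ (Theorem~\ref{filling}).
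\item Let $X$ be a closed Riemannian $G$-manifold whose orbits have dimension less than $k$. For $j\ge1$, the width of every nonzero class in $\pi_j(\cz_k(X;A)^G)$ is positive, and it is the mass of an invariant stationary integral $k$-varifold. Such a class exists modulo $2$ whenever $k<\dim X$ (Theorem~\ref{minmax}).
\end{enumerate}
No regularity beyond integrality is asserted in (iv).

The proof of (i) and (ii) is a Mayer-Vietoris argument. Its geometric input is only slicing and the homotopy formula, both of which respect symmetry. A lemma on normed abelian groups, in the spirit of Michael's selection theory \cite{michael}, supplies the exact sequences of homotopy groups. Nonequivariantly, other proofs of \eqref{classical} are due to Guth and Liokumovich \cite{gl} and, for cycles modulo $p$ in the inductive limit topology, to Cheng \cite{cheng}, who also proceeds by verifying homology axioms. The proof of (iii) is an induction over isotropy groups, using a Whitney decomposition near the fixed set. The proof of (iv) follows the plan of Pitts \cite{pitts}. Almost minimizing varifolds, the combinatorial argument and replacements are his ideas, and (i) and (iii) are what allow them to be used equivariantly in any codimension.

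\section{Cycle theories and examples}

This section isolates the properties of chains that the Mayer-Vietoris argument uses, and checks them in two examples.

For geometric measure theory we refer to \cite{federer,fleming,white}. Let $\bI_k(X;A)$ be the group of rectifiable $k$-chains with coefficients in $A$ that are supported in $X$ and have rectifiable boundary. We call these chains \emph{integral}, and write $\cz_k(X;A)$ for the subgroup of cycles. A chain $T$ has a mass measure $\|T\|$, a mass $\bM(T)$, and a flat norm
$$
\bF_X(T)=\inf\{\bM(R)+\bM(S)\mid T=R+\partial S,\ R\in\bI_k(X;A),\ S\in\bI_{k+1}(X;A)\}.
$$
Groups of invariant chains are topologized by this norm, in which $R$ and $S$ need not be invariant. For a Lipschitz function $u$, the chain $S\rest\{u\le t\}$ is integral for almost every $t$, and we have the slicing inequality
\begin{equation}\label{slicing}
\int_a^b\bM\bigl(\partial(S\rest\{u\le t\})-(\partial S)\rest\{u\le t\}\bigr)\,dt\le\operatorname{Lip}(u)\,\|S\|(\{a\le u\le b\}).
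\end{equation}

A \emph{normed group} is an abelian group with a translation invariant metric. A short exact sequence of normed groups is \emph{strict} if the first map is a topological embedding and the second is continuous and open. A \emph{splitting} of a $G$-compactum $X$ is a triple
$$
X_-=\{u\le b\},\qquad X_+=\{u\ge a\},\qquad X_0=X_-\cap X_+,
$$
where $u$ is an invariant Lipschitz function and $a<b$.

\begin{definition}\label{theory}
A \emph{cycle theory} is a functor $C$ from $G$-compacta to nonnegatively graded chain complexes of normed groups and continuous homomorphisms, with the following properties.
\begin{enumerate}
\item For a Lipschitz $G$-homotopy $h$, the map $(c,t)\mapsto h_{t*}c$ is continuous, and there is a continuous chain homotopy between $h_{0*}$ and $h_{1*}$.
\item For every splitting, the sequence
$$0\to C(X_0)\to C(X_-)\oplus C(X_+)\to C(X)\to0$$
is strict exact in each degree.
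\item The groups $C_k(G/H)$ are discrete, $C(\varnothing)=0$, and each complex $C(X)$ is bounded.
\end{enumerate}
The group of $k$-cycles of $C(X)$ is denoted by $Z_k(X)$.
\end{definition}

The first example requires an observation about invariant chains.

\begin{lemma}\label{tangent}
Let $T\in\bI_k(X;A)^G$. At $\|T\|$-almost every point $x$, the tangent plane of $T$ contains the tangent space of the orbit $Gx$. Hence $T$ is supported in $X_{\le k}$, and $\bI_k(G/H;A)^G=\co_k(G/H)$.
\end{lemma}

\begin{proof}
Let $\xi$ lie in the Lie algebra of $G$. After magnification by $1/r$ about $x$, the isometry $\exp(r\xi)$ converges, as $r\to0$, to translation by $\xi x$. The tangent measure of $\|T\|$ at $x$ is therefore invariant under this translation. This proves the first two claims. It follows that an orbit of dimension $d$ carries invariant chains only in degree $d$. They are cycles, so the constancy theorem identifies them with $H_d(G/H;A)^G$.
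\end{proof}

\begin{example}\label{invariant}
For $d\ge0$, let $C^{\le d}(X)=\bI_*(X_{\le d};A)^G$, with the norm $\bF_X$. This is a functor because equivariant maps do not raise the dimension of orbits. By Lemma~\ref{tangent}, the group of $k$-cycles of $C^{\le k}(X)$ is the topological group $\cz_k(X;A)^G$.
\end{example}

\begin{example}\label{mackey}
Let $G$ be finite and let $M=(M_*,M^*)$ be a Mackey functor. Choose norms on the groups $M(S)$ for which all structure maps are Lipschitz and $|m|\ge1$ for $m\ne0$. One can always take $|m|=1$ for $m\ne0$, and one can take word norms if the groups are finitely generated. Form the coend over the orbit category
$$
\Bigl(\bigoplus_{H\le G}\bI_k(X^H;\bz)\otimes M(G/H)\Bigr)\Big/\bigl(f^*T\otimes m\sim T\otimes M_*(f)m\bigr).
$$
Here $f\colon G/H\to G/K$ is a $G$-map, and $f^*$ is the push-forward along the induced map $X^K\to X^H$. Give an element the seminorm $\inf\sum|m_i|\,\bF_{X^{H_i}}(T_i)$, the infimum being over its representatives $\sum T_i\otimes m_i$. We define $\bI_k(X;M)$ to be the quotient by the elements of seminorm zero.
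\end{example}

\begin{proposition}\label{aretheories}
The functors of Examples \ref{invariant} and \ref{mackey} are cycle theories.
\end{proposition}

\begin{proof}
Property (1) follows from the homotopy formula, which gives
$$\bF(h_{t*}T-h_{s*}T)\le\text{const}\cdot|t-s|\,(\bM(T)+\bM(\partial T)),$$
and from the fact that the maps $h_{t*}$ are uniformly Lipschitz for the flat norm. Property (3) follows from Lemma~\ref{tangent} in the first example. In the second, $\bI_*(G/H;M)$ is $M(G/H)$ in degree zero, and its nonzero elements have norm at least $1$.

For (2), let $Y$ be one of $X,X_-,X_+,X_0$, and let $c\in C_k(Y)$. For almost every $t\in(a,b)$, restricting chains to $\{u\le t\}$ and to $\{u>t\}$ gives elements $c^{\le t}\in C_k(Y\cap X_-)$ and $c^{>t}\in C_k(Y\cap X_+)$. Applying \eqref{slicing} to decompositions $R+\partial S$, we see that $|c^{\le t}|+|c^{>t}|$ is bounded by a function of $t$ whose integral is at most $\text{const}\cdot|c|$. In Example~\ref{mackey} these operations respect the relations because $u$ is invariant, and the estimate shows that they pass to the quotient.

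The equation $c=c^{\le t}+c^{>t}$ now shows that the second map in (2) is surjective and open. If $(c_-,c_+)$ is in its kernel, then
$$c_0=c_-^{>t}-c_+^{\le t}\in C_k(X_0)$$
maps to $c_-$ in $C_k(X_-)$ and to $-c_+$ in $C_k(X_+)$. If $(c_-,c_+)=(c,-c)$ with $c\in C_k(X_0)$, then $c_0=c$. So the sequence is exact, and the estimate shows that the first map is an embedding.
\end{proof}

Statements about cycle theories will be proved by the following induction.

\begin{lemma}\label{handles}
Let $\mathcal P$ be a class of $G$-compacta that contains $\varnothing$ and all orbits, and is closed under Lipschitz $G$-homotopy equivalence. Suppose that $X\in\mathcal P$ whenever $X$ has a splitting with $X_-,X_+,X_0\in\mathcal P$. Then $\mathcal P$ contains every $G$-manifold.
\end{lemma}

\begin{proof}
By equivariant Morse theory \cite{wass}, a $G$-manifold is built by attaching finitely many handles $G\times_H(D(W^-)\times D(W^+))$, where $W^\pm$ are representations of $H$. Smoothing corners does not change the bi-Lipschitz type. We use induction on the dimension and on the number of handles. Let $X$ be $X'$ with one handle attached. Put $u=|w^-|$ on the handle and $u=1$ on $X'$, and take $a=1/3$, $b=2/3$. Radial deformations show that $X_-$, $X_+$ and $X_0$ are Lipschitz $G$-homotopy equivalent to $G/H$, $X'$ and $G\times_HS(W^-)$. The last of these has smaller dimension than $X$.
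\end{proof}

\section{Cycle groups and equivariant homology}

We now compute the homotopy groups of the cycles in any cycle theory, and then identify the answer for invariant cycles.

For a map $\psi$ into a normed group, $|\psi|$ denotes the supremum norm. A normed group $E$ is $LC^\infty$ if, for all $n\ge0$ and $\ve>0$, there is $\delta>0$ such that every map $S^n\to E$ of norm less than $\delta$ has an extension to $D^{n+1}$ of norm less than $\ve$. In that case, on complexes of bounded dimension, small maps on a subcomplex have small extensions. In particular, sufficiently close maps are homotopic relative to any subcomplex on which they agree.

Groups of integral chains are not complete, so the next lemma is proved with approximate lifts.

\begin{lemma}\label{key}
Let $0\to K\to E\overset p\to B\to0$ be a strict exact sequence in which $K$ and $E$ are $LC^\infty$. Then $B$ is $LC^\infty$, and $p$ induces isomorphisms $\pi_j(E,K)\to\pi_jB$ for all $j\ge0$, where $\pi_0(E,K)$ means the cokernel of $\pi_0K\to\pi_0E$.
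\end{lemma}

\begin{proof}
Give $K$ the induced norm and $B$ the quotient norm. All complexes below have dimension at most a fixed $n$.

\emph{Step 1. For each $\eta>0$ there is $\eta'>0$ with the following property. Let $\psi\colon P\to E$ be a map on a finite complex, with $|p\psi|<\eta'$ and $\psi(P_0)\subset K$ for a subcomplex $P_0$. Then there is $\kappa\colon P\to K$ with $|\psi-\kappa|<\eta$ and $\kappa=\psi$ on $P_0$.}

Subdivide $P$ until $\psi$ varies by less than $\eta'$ on each simplex. At each vertex outside $P_0$, choose $\kappa$ within $\eta'$ of $\psi$. Then extend over the skeleta, using that $K$ is $LC^\infty$.

\emph{Step 2. For each $\ve>0$ there is $\delta>0$ such that, for each $\eta>0$, there is $\eta'>0$ with the following property. Every $\psi\colon S^i\to E$ with $|\psi|<\delta$ and $|p\psi|<\eta'$ has an extension to $D^{i+1}$ with $|\psi|<\ve$ and $|p\psi|<\eta$.}

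Choose $\delta$ so that spheres in $K$ of norm less than $2\delta$ bound discs in $K$ of norm less than $\ve/2$. By Step 1, write $\psi=\kappa+\theta$, where $|\theta|<\delta$ and $\theta$ is so small that it bounds a disc in $E$ of norm less than $\min(\eta,\ve/2)$. Extend the two summands separately.

\emph{Step 3. For each $\ve>0$ there is $\delta>0$ with the following property. Let $P$ be a locally finite complex, let $\phi\colon P\to B$ vanish on a subcomplex $P_0$ and satisfy $|\phi|<\delta$, and let $\eta\colon P\to(0,\infty)$ be continuous. Then there is $\psi\colon P\to E$, vanishing on $P_0$, with $|\psi|\le\ve$ and $|p\psi(x)-\phi(x)|<\eta(x)$ for all $x$.}

Subdivide $P$, and lift $\phi$ exactly at the vertices to elements of norm less than $\delta$. To extend over a simplex $s$ with a vertex $x$, apply Step 2 to $\psi|_{\partial s}-\psi(x)$. Since the number $\delta$ in Step 2 does not depend on $\eta$, the norm bounds on the successive skeleta can be fixed first, by downward induction from $\ve$. The error bounds are positive continuous functions $\eta=\eta_n\ge\dots\ge\eta_0$. They are chosen so that, on each simplex of the original triangulation, $2\sup\eta_{i-1}$ is less than the number $\eta'$ which Step 2 assigns to $\frac12\inf\eta_i$. This is possible by local finiteness. Finally, the subdivision is taken so fine that $\phi$ varies by less than $\frac12\inf\eta_0$ on each new simplex.

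\emph{Step 4.} Let $\phi\colon S^j\to B$ be small. Apply Step 3 on $S^j\times(0,1]$ with $\eta(x,t)=\ve t$. Then $p\psi$ extends continuously by $\phi$ at $t=0$, while $\psi(-,1)$ bounds a small disc in $E$. Hence $B$ is $LC^\infty$.

\emph{Step 5.} Let $J$ be the union of all faces of a cube but one. Using a deformation retraction onto $J$, we can write any map $\phi$ from the cube to $B$ that vanishes on $J$ as a finite sum of small maps that vanish on $J$. By Step 3, $\phi$ is therefore a uniform limit of maps $p\psi$ with $\psi|_J=0$.

To prove surjectivity for $j\ge1$, apply this to $\phi\colon(I^j,\partial I^j)\to(B,0)$. On the remaining face, Step 1 gives $\psi=\kappa+\theta$ with $\theta$ small and zero on the boundary of that face. Extend $\theta$ by zero over $J$, and then to a small map on $I^j$. The map $\psi-\theta$ represents an element of $\pi_j(E,K)$. Its image is close to $\phi$, hence homotopic to it. Surjectivity for $j=0$ is clear.

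To prove injectivity, let $\psi$ represent an element of the kernel. Lift a null-homotopy of $p\psi$ approximately. This produces a null-homotopic map $\psi'\colon(I^j,\partial I^j)\to(E,0)$ with $p(\psi-\psi')$ as small as we wish. By Step 1, $\psi-\psi'$ is close to a map into $K$ with the same boundary values, and so is homotopic to it.
\end{proof}

\begin{proposition}\label{general}
Let $C$ be a cycle theory and $X$ a $G$-manifold.
\begin{enumerate}[(a)]
\item Each $C_m(X)$ is $LC^\infty$, and it is weakly contractible if $C_m$ vanishes on all orbits.
\item Each map $\partial\colon C_{m+1}(X)\to Z_m(X)$ is open.
\item Each $Z_m(X)$ is $LC^\infty$.
\item If $C_m$ vanishes on all orbits for $m>k$, then there are natural isomorphisms $\pi_jZ_k(X)\cong H_{j+k}(C(X))$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (a) and (b) by Lemma~\ref{handles}. They hold for orbits by discreteness. Suppose they hold for $Y$, and let $f\colon X\to Y$ have a Lipschitz homotopy inverse $g$. A small sphere $\psi$ in $C_m(X)$ is joined by a small homotopy to $g_*f_*\psi$, which bounds a small disc. Also $C_m(X)$ is homotopy equivalent to $C_m(Y)$. If $z$ is a small cycle and $h$ is the chain homotopy, then $z=g_*f_*z+\partial hz$ is the boundary of a small chain. So (a) and (b) hold for $X$.

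Now suppose they hold for the three parts of a splitting of $X$. Lemma~\ref{key} gives (a). For (b), lift a small cycle $z$ to a small element $c$ of $C(X_-)\oplus C(X_+)$. Then $\partial c$ is a small cycle of $C(X_0)$, so $\partial c=\partial c_0$ with $c_0\in C(X_0)$ small. The small cycle $c-c_0$ bounds a small chain, whose image in $C(X)$ has boundary $z$.

By (b), the group $B_m$ of boundaries is open in $Z_m(X)$, and the sequence
\begin{equation}\label{ZCB}
0\to Z_{m+1}(X)\to C_{m+1}(X)\to B_m\to0
\end{equation}
is strict. Since $C(X)$ is bounded, (c) follows from Lemma~\ref{key} by downward induction. In the situation of (d), the middle group of \eqref{ZCB} is weakly contractible for $m\ge k$. For such $m$ we obtain $\pi_0Z_m(X)=H_m(C(X))$, and $\pi_jZ_m(X)\cong\pi_{j-1}Z_{m+1}(X)$ for $j\ge1$.
\end{proof}

It remains to compute the homology of invariant chains. Let $N$ be a covariant coefficient system. Illman's complex $S_*(X;N)$, which computes $H^G_*(X;N)$, is defined as follows \cite{illman}. In degree $m$ it is generated by symbols $\sigma\otimes a$, additive in $a\in N(G/H)$, where $\sigma\colon\Delta^m\times G/H\to X$ is a $G$-map. The relations are $\sigma\phi\otimes a=\sigma\otimes\phi_*a$, for $G$-maps $\phi\colon\Delta^m\times G/H\to\Delta^m\times G/K$ over $\Delta^m$. These groups form a simplicial abelian group. Let $S^L_*(X;N)$ be defined in the same way using Lipschitz maps.

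Both complexes are direct sums indexed by the underlying maps $\Delta^m\to X/G$, and affine maps of simplices act on both. The usual prism and subdivision operators therefore give Lipschitz homotopy invariance and a Mayer-Vietoris sequence for each splitting. On an orbit $G/K$, both are the constant simplicial group $N(G/K)$. By Lemma~\ref{handles} and the five lemma, $S^L_*(X;N)\to S_*(X;N)$ is a quasi-isomorphism for every $G$-manifold.

\begin{theorem}\label{main}
Let $G$ be a compact Lie group and $X$ a $G$-manifold. For all $j,k\ge0$ there are natural isomorphisms
$$
\pi_j\bigl(\cz_k(X;A)^G\bigr)\cong H_{j+k}\bigl(\bI_*(X_{\le k};A)^G\bigr)\cong\bigoplus_{d\le k}H^G_{j+k-d}(X;\co_d).
$$
\end{theorem}

\begin{proof}
The first isomorphism is Proposition~\ref{general}(d) for the theory $C^{\le k}$. For the second, consider the chain map
$$
\bigoplus_{d\le k}S^L_{*-d}(X;\co_d)\to C^{\le k}_*(X);\qquad\sigma\otimes a\mapsto\sigma_*([\Delta^m]\times a).
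$$
It is well defined because $\phi_*([\Delta^m]\times a)=[\Delta^m]\times\phi_*a$. Indeed, let $\dim G/H=d$. If $\dim G/K<d$, both sides vanish. Otherwise both are relative cycles of top dimension in $\Delta^m\times G/K$, and they represent the same homology class.

This chain map is a quasi-isomorphism on orbits by Lemma~\ref{tangent}. It is natural, so it is compatible with the Mayer-Vietoris sequences. Lemma~\ref{handles} and the five lemma finish the proof.
\end{proof}

\begin{remark}\label{explicit}
The isomorphism has an explicit inverse. A class in $H^G_m(X;\co_d)$, with $m=j+k-d$, is represented by an element $z=\sum\sigma_l\otimes a_l$ of $S^L_m(X;\co_d)$ all of whose faces vanish. For a polyhedral chain $P$ in $\Delta^m$, put $z(P)=\sum\sigma_{l*}(P\times a_l)$. This is a chain map which vanishes on chains in $\partial\Delta^m$. Identify $\Delta^m$ piecewise linearly with $I^j\times I^{k-d}$. Up to sign, the corresponding homotopy class is represented by
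$$v\mapsto z(\{v\}\times I^{k-d}),\qquad v\in I^j.$$
To see this, note that the chains $z([0,v_1]\times\{(v_2,\dots,v_j)\}\times I^{k-d})$ lift this family in \eqref{ZCB}. At $v_1=1$ they form the analogous family of $(k+1)$-cycles.
\end{remark}

\begin{example}
Let $X$ be a smooth projective toric variety, $G$ its compact torus, and $A=\bz$. All isotropy groups are connected, so $H^G_*(X;\co_d)$ is the homology of the pair $(X_{\le d}/G,X_{\le d-1}/G)$. These spaces are skeleta of the moment polytope. Thus $\pi_j(\cz_k(X;\bz)^G)$ is free abelian on the $d$-dimensional faces of the polytope if $j+k=2d$ and $j\le k$, and it is zero otherwise.
\end{example}

\section{Equivariant Eilenberg-Mac~Lane spaces}

Here $G$ is finite and $M$ is a Mackey functor. We first recall what is needed from \cite{n,dsn}. The topological abelian group $X\ogf M$ is the coend of $\operatorname{Map}_G(T,X)\times M_*(T)$ over finite $G$-sets $T$. If $X$ is a $G$-CW complex, the natural map $S_\bullet(X;M)\to\Sing(X\ogf M)$ is a weak equivalence \cite{n}.

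The groups $(X\otimes M)(S)=(X\times S)\ogf M$ form a topological Mackey functor, which has a reduced version $X\widetilde\otimes M$. Let $\Phi$ send a $G$-space to its system of fixed sets, and write $\pi^\cg_V$ for based homotopy classes of maps out of $\Phi S^V$. It is proved in \cite{dsn} that $\pi^\cg_V(X\otimes M)\cong H^G_V(X;M)$ and that $S^V\widetilde\otimes M\to\Omega^k(S^{V+k}\widetilde\otimes M)$ is a weak equivalence. It is also proved there that Elmendorf's construction $\Psi$ turns $S^V\widetilde\otimes M$ into a $K(M,V)$.

For a finite $G$-set $S$ put $M_S=M(-\times S)$. A map $f\colon S\to S'$ induces maps $M_*(\id\times f)$ and $M^*(\id\times f)$ of covariant coefficient systems, in opposite directions. They satisfy the axioms of a Mackey functor in $S$. The construction of Example~\ref{mackey} is additive in the coefficients, so the following makes sense.

\begin{definition}
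The topological Mackey functor $\cz_k(X;M)$ assigns to $S$ the group of $k$-cycles of $\bI_*(X;M_S)$.
\end{definition}

\begin{theorem}\label{rog}
Let $G$ be finite and $X$ a $G$-manifold. There is a natural chain of weak equivalences of topological Mackey functors between $\cz_k(X;M)$ and $\Omega^k(X\otimes M)$. Consequently
$$\pi^\cg_V\,\cz_k(X;M)\cong H^G_{V+k}(X;M)$$
for every representation $V$. For $k\ge1$, the $G$-space $\Psi\cz_k(S^{V+k};M)$ is an Eilenberg-Mac~Lane space $K(M,V)$.
\end{theorem}

\begin{proof}
Sending a point to its Dirac chain defines a continuous homomorphism $X\ogf M\to\bI_0(X;M)$. To show that it is a weak equivalence, it suffices to treat the composite
$$S^L_\bullet(X;M)\to\Sing\bI_0(X;M).$$
This composite is defined for all $G$-compacta, and it is an isomorphism for orbits. Both sides are Lipschitz homotopy invariant. By Lemma~\ref{key}, the right side has a Mayer-Vietoris sequence whenever the groups attached to the three parts of a splitting are $LC^\infty$. So Lemma~\ref{handles} applies to the class of those $X$ for which $\bI_0(X;M)$ is $LC^\infty$ and the composite is a weak equivalence.

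There is an isomorphism $X\ogf M_S\cong(X\times S)\ogf M$ given by $(\phi,m)\mapsto(\phi\times\id_S,m)$. Its inverse is $((\phi,\psi),m)\mapsto(\phi,M_*(\id,\psi)m)$. It commutes with transfers. It also commutes with the restrictions of \cite{dsn}, which are defined by pullback. We thus obtain a weak equivalence $X\otimes M\to\cz_0(X;M)$ of topological Mackey functors.

Finally, let $P_m(S)$ be the homotopy fiber of $\partial\colon\bI_{m+1}(X;M_S)\to\cz_m(X;M)(S)$. There are natural maps of topological Mackey functors
$$\cz_{m+1}(X;M)\to P_m\leftarrow\Omega\cz_m(X;M).$$
The first is a weak equivalence by Lemma~\ref{key}, applied to \eqref{ZCB}. The second is one because $\bI_{m+1}(X;M_S)$ is weakly contractible. The remaining assertions follow from the results of \cite{dsn} recalled above.
\end{proof}

\section{Invariant fillings}

We return to compact Lie groups. By Proposition~\ref{general}(b), an invariant cycle of small flat norm has an invariant filling of small flat norm. This section proves a linear estimate in terms of mass. For an invariant chain $T$, define $\bF^G_X(T)$ in the same way as $\bF_X(T)$, but with $R$ and $S$ required to be invariant.

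\begin{theorem}\label{filling}
Let $V$ be an orthogonal representation of a compact Lie group $G$.
\begin{enumerate}[(a)]
\item Let $X\subset V$ be a $G$-compactum and $X'$ a compact invariant neighborhood of $X$. There is a constant $c$ such that $\bF^G_{X'}(T)\le c\,\bF_X(T)$ for all $T\in\bI_*(X;A)^G$.
\item There is a constant $c$ such that, if $S$ is an integral chain in $V$ with invariant boundary, then $\partial S=\partial S'$ for an invariant integral chain $S'$ with $\bM(S')\le c\,\bM(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Closed subgroups satisfy the descending chain condition. We may therefore assume (a) for all proper closed subgroups, all their representations, and all their sign actions on $A$. By the cutting operations in the proof of Proposition~\ref{aretheories}, it is enough to prove (a) for chains in a small closed tube about each orbit. Below, $c$ denotes constants that do not depend on the chains.

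\emph{Orbits that are not fixed points.} The tube has the form $G\times_HD$, where $H\ne G$ and $D$ is a ball in a representation of $H$. Let $\rho$ be its projection to $G/H$, and let $d=\dim G/H$. Let $A'$ be $A$ twisted by the orientation character of $H$ on the tangent space of $G/H$.

A chain $T_0\in\bI_{k-d}(D;A')^H$ determines an invariant chain $\Ind T_0$. Over the domain $B\subset G/H$ of a local section $s$ of $G\to G/H$, it is the image of $[B]\times T_0$ under $(b,w)\mapsto[s(b),w]$. Here the orientation of $B$ and the coefficients are transported from the base point by $s(b)$. The twist makes this independent of $s$. The operation $\Ind$ commutes with $\partial$ up to sign and multiplies mass by at most $c$.

Conversely, let $T$ be an invariant $k$-chain in the tube. By Lemma~\ref{tangent} we may assume $k\ge d$. The set of points at which $T$ has an approximate tangent plane with multiplicity is invariant, and so are these data. They determine the slices of $T$ by $\rho$, so the slices are all translates of the slice $T_0$ over the base point. Almost all slices are integral, and hence $T_0\in\bI_{k-d}(D;A')^H$. The invariant chain $T-\Ind T_0$ has zero slices, and by Lemma~\ref{tangent} the Jacobian of $\rho$ is nonzero on its tangent planes. The coarea formula gives $T=\Ind T_0$.

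Slicing a decomposition $T=R+\partial S$ over a suitable point of $G/H$ gives $\bF_D(T_0)\le c\,\bF_{G\times_HD}(T)$. We now apply (a) for $H$ to $T_0$, inside a slightly larger ball, and then apply $\Ind$. This proves (a) for the tube. In particular, (a) holds for every $X$ without fixed points.

\emph{Fixed points.} Write $V=V^G\oplus W$, with coordinates $(v,w)$. Let $\pi$ be the projection to $V^G$, and let $h$ be the chain homotopy defined by $(v,tw)$. Then
$$
\partial h+h\partial=\id-\pi_*,\qquad\bM(hR)\le\sup_{\operatorname{spt}R}|w|\cdot\bM(R).
$$
If $G$ acts trivially on $A$, every chain in $V^G$ is invariant. Otherwise $A$ has no $2$-torsion, and every invariant chain in $V^G$ is zero. In both cases, if $T$ is invariant and $T=R+\partial S$, then $\pi_*T$ has an invariant decomposition whose terms have masses at most $\bM(R)$ and $\bM(S)$.

It remains to treat $hT$. Cut $V\setminus V^G$ along cylinders $|w|=\rho_i$, with $\rho_i\in[2^i,\frac32\,2^i]$ and $i\in\bz$. Cut the shell between $\rho_i$ and $\rho_{i+1}$ along level sets of each coordinate of $v$, one in each interval $[n2^i,(n+\frac12)2^i]$. This gives invariant pieces $E_\alpha$, and we put $r_\alpha=2^i$ for a piece in the $i$th shell. By \eqref{slicing}, the cuts can be chosen so that the restrictions of $T$, $R$ and $S$ to the pieces are integral and
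$$
\sum_\alpha r_\alpha\bM(\Sigma_\alpha)\le c\,\bM(S),\qquad\text{where }\Sigma_\alpha=\partial(S\rest E_\alpha)-(\partial S)\rest E_\alpha.
$$
We have $T\rest E_\alpha=(R\rest E_\alpha-\Sigma_\alpha)+\partial(S\rest E_\alpha)$. An equivariant similarity of ratio $1/r_\alpha$ carries $E_\alpha$ into the fixed compactum $[0,2]^{\dim V^G}\times\{1\le|w|\le3\}$, on which $G$ has no fixed points. Applying (a) there and scaling back gives $T\rest E_\alpha=R_\alpha+\partial S_\alpha$. The chains $R_\alpha$ and $S_\alpha$ are invariant, are supported within $cr_\alpha$ of $E_\alpha$, vanish if $T\rest E_\alpha=0$, and satisfy
\begin{equation}\label{whitney}
\sum_\alpha\bigl(r_\alpha\bM(R_\alpha)+\bM(S_\alpha)\bigr)\le c\Bigl(\sup_{\operatorname{spt}R}|w|\cdot\bM(R)+\bM(S)\Bigr).
\end{equation}
Since $h(T\rest V^G)=0$, we obtain $hT=P-\partial Q$, where
$$
P=\sum_\alpha(hR_\alpha+S_\alpha-\pi_*S_\alpha),\qquad Q=\sum_\alpha hS_\alpha.
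$$
Both series converge in mass, and $\bM(P)$ is at most $c$ times the left side of \eqref{whitney}. The invariant chains $P$ and $Q$ are integral, because $\partial P=\partial hT$ and $\partial Q=P-hT$.

For (b), take $R=0$. Then $T=\pi_*T+\partial P$, and $\bM(P)\le c\,\bM(S)$ with a constant that does not depend on the support of $S$.

For (a), let $X$ be a small ball centered in $V^G$. Then $P$ and $Q$ are supported in $X'$, and $\bF^G_{X'}(hT)\le c\,\bF_X(T)$. The same estimate holds for $\partial T$. The identity $T=\pi_*T+\partial hT+h\partial T$ completes the proof.
\end{proof}

\section{Invariant stationary varifolds}

Let $X$ be a closed Riemannian manifold on which $G$ acts by isometries, and let $k$ exceed the dimension of every orbit. Masses are measured in the Riemannian metric. In this section all chains, varifolds, vector fields and subsets of $X$ are invariant, except for the metric balls in the last proof. We write $\cz=\cz_k(X;A)^G$ and $\bF=\bF_X$, and $|T|$ for the varifold of $T$.

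For varifolds we use the monotonicity formula and Allard's rectifiability and integral compactness theorems \cite{allard,simon}. By averaging, an invariant varifold is stationary as soon as its first variation vanishes on invariant vector fields. Note that the mass measure of a $k$-chain vanishes on each orbit.

Theorem~\ref{filling} enters through the following consequence.

\begin{lemma}\label{repair}
Let $K\subset U\subset X$, with $K$ compact and $U$ open. There is a constant $c$ such that every integral chain $D$ supported in $K$ differs from a cycle supported in $U$ by a chain of mass at most $c\,\bF(D)$.
\end{lemma}

\begin{proof}
Let $K'\subset U$ be a compact neighborhood of $K$. Slicing gives $\bF_{K'}(D)\le c\,\bF(D)$. Apply Theorem~\ref{filling}(a) and retract onto $X$. This yields $D=P+\partial Q$, with $P$ and $Q$ supported in $U$ and $\bM(P)\le c\,\bF(D)$.
\end{proof}

Fix $j\ge1$. A \emph{$\delta$-sweepout} is a map $\phi$ from the vertices of a regular cubical subdivision of $I^j$ to $\cz$. It is required to vanish on $\partial I^j$, and to satisfy $\bM(\phi(x)-\phi(y))\le\delta$ whenever $x$ and $y$ lie in a common cell. By Proposition~\ref{general}(c), for small $\delta$ it extends to a map $(I^j,\partial I^j)\to(\cz,0)$ with small oscillation on each cell. Close maps are homotopic, so $\phi$ has a well defined class in $\pi_j\cz$.

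\begin{definition}
The \emph{width} of $\alpha\in\pi_j\cz$ is
$$
L(\alpha)=\lim_{\delta\to0}\ \inf\{\max_x\bM(\phi(x))\mid\phi\text{ is a $\delta$-sweepout of class }\alpha\}.
$$
\end{definition}

Moving a cycle is not continuous in mass. The next lemma deals with this by moving one small piece at a time.

Let $Y$ be a $G$-compactum whose orbits have dimension less than $k$, and let $f\colon I^s\times Y\to X$ be a Lipschitz $G$-map. Let $\lambda$ be a bounded Borel function on $Y$ such that $\bM(f_{v*}D)\le\int\lambda\,d\|D\|$ for all $v\in I^s$ and all $k$-chains $D$. Let $\mathcal T\subset\bI_k(Y;A)^G$ be a finite set such that $f_{v*}T$ is a cycle for all $v$ and all $T\in\mathcal T$.

\begin{lemma}\label{stairs}
For every $\eta>0$ there are $\tau>0$ and cycles $T_v\in\cz$, for $T\in\mathcal T$ and $v\in I^s$, with the following properties.
\begin{enumerate}[(a)]
\item $\bF(T_v-f_{v*}T)<\eta$. Moreover $T_v=f_{v*}T$ if $T=0$ or if $v$ is a vertex of $I^s$.
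\item $\bM(T_v)\le\int\lambda\,d\|T\|+\eta$.
\item $\bM(T_v-T'_{v'})\le\sup\lambda\cdot\bM(T-T')+\eta$ if $|v-v'|<\tau$.
\item If $Y=X$ and all $f_v$ are the identity outside a compact subset of an open set $U$, then $T_v-T$ is supported in $U$.
\item If $f$ is a smooth family of diffeomorphisms of $X$, then $|T_v|$ can be made arbitrarily close to $f_{v*}|T|$, uniformly in $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting along tubes about orbits, partition $Y$ into invariant sets $E_1,\dots,E_q$ with the following properties for all $T\in\mathcal T$: the chain $T\rest E_i$ is integral, its mass is much smaller than $\eta$, and $\|T\|(\partial E_i)=0$. For a large integer $N$, put
$$
v^i=\frac1N\Bigl\lfloor Nv+\frac{i-1}q\Bigr\rfloor\quad\text{(in each coordinate)},\qquad\widetilde T_v=\sum_if_{v^i*}(T\rest E_i).
$$
By the homotopy formula, $\bF(\widetilde T_v-f_{v*}T)=O(1/N)$. Lemma~\ref{repair}, applied to this difference, gives a cycle $T_v$ with $\bM(T_v-\widetilde T_v)=O(1/N)$. No correction is made if the difference vanishes. This proves (a), (b) and (d).

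If $|v-v'|<1/(Nq)$, then $v^i\ne(v')^i$ for at most $s$ values of $i$, which proves (c). In case (e), the images of the sets $E_i$ overlap only within $O(1/N)$ of their boundaries. So $|T_v|$ tends to $f_{v*}|T|$ uniformly as $N\to\infty$.
\end{proof}

\begin{lemma}\label{width}
If $\alpha\ne0$, then $0<L(\alpha)<\infty$.
\end{lemma}

\begin{proof}
A sweepout by cycles of small mass has a small extension, which is null-homotopic. Hence $L(\alpha)>0$.

By Remark~\ref{explicit}, $\alpha$ is represented by a family $f_{v*}T$. Here $Y$ is a disjoint union of spaces $I^{k-d}\times G/H_l$ with $d=\dim G/H_l<k$, and $T=\sum[I^{k-d}]\times a_l$. Apply Lemma~\ref{stairs}, taking the sets $E_i$ to be thin slabs defined by the first coordinate of $I^{k-d}$. If $v\in\partial I^j$, then all $v^i$ lie in $\partial I^j$, and with this choice $T_v=\widetilde T_v=0$. Restricting $v\mapsto T_v$ to fine grids gives, for every $\delta$, a $\delta$-sweepout of class $\alpha$. Its masses are bounded independently of $\delta$.
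\end{proof}

A \emph{$\delta$-path in $U$} is a sequence $T_0,\dots,T_r$ in $\cz$ such that each $T_{i+1}-T_i$ is supported in $U$ and has mass at most $\delta$, and $\bM(T_i)\le\bM(T_0)+\delta$ for all $i$.

\begin{lemma}\label{path}
Let $K\subset U$ with $K$ compact and $U$ open, and let $\delta>0$. Suppose that $S_l\to S$ in $\cz$, that the masses $\bM(S_l)$ are bounded, and that each $S_l-S$ is supported in $K$. Then, for infinitely many $l$, there is a $\delta$-path in $U$ from $S_l$ to $S$.
\end{lemma}

\begin{proof}
Pass to a subsequence for which $\sum\bF(S_l-S)<\infty$ and $\|S_l\|$ converges to a measure $\mu$. Then $\mu\ge\|S\|$.

Suppose first that every orbit has $\mu$-measure less than $\delta/4$. Cut $X$ along tubes of generic radii into finitely many sets $E_a$ with $\mu(E_a)<\delta/4$ and $\mu(\partial E_a)=0$. By \eqref{slicing}, the chains $(S-S_l)\rest E_a$ are integral and tend to zero in the flat norm. Add them to $S_l$ one at a time. For large $l$, each step has mass less than $\delta/2$. Each partial sum has mass at most $\bM(S_l)+o(1)$, because $\|S\|(E_a)\le\mu(E_a)$. By Lemma~\ref{repair}, we can replace the steps by cycles supported in $U$, at a cost of $o(1)$ in mass. One more step of mass $o(1)$ then reaches $S$.

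In general, finitely many orbits have measure at least $\delta/4$, and they lie in $K$. Choose disjoint closed tubes of radius $2r$ about them, inside $U$. For $v\in I$, let $f_v$ contract the tubes of radius $r$ radially by the factor $1-v$, be the identity outside radius $2r$, and interpolate linearly in the radius on the shells in between. We can take $\lambda=1+O(r)$ on the inner tubes, $\lambda$ bounded independently of $r$ on the shells, and $\lambda=1$ elsewhere. The $\mu$-measure of the closed shells tends to zero with $r$.

For small $r$ and large $l$, Lemma~\ref{stairs} therefore gives $\delta/2$-paths in $U$ from $S_l$ to $f_{1*}S_l$ and from $S$ to $f_{1*}S$. The map $f_1$ sends the inner tubes into orbits, so it annihilates $k$-chains in them. Hence the first case applies to the sequence $f_{1*}S_l\to f_{1*}S$. Concatenate the three paths, with the one starting at $S$ reversed. Since $\bM(S)\le\bM(S_l)+o(1)$, the result is a $\delta$-path.
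\end{proof}

\begin{definition}[{cf. \cite{pitts}}]
A cycle $T$ is \emph{$\ve$-reducible in $U$} if, for every $\delta>0$, there is a $\delta$-path in $U$ from $T$ to a cycle of mass less than $\bM(T)-\ve$. A varifold $V$ is \emph{almost minimizing in $U$} if $V=\lim|T_i|$, where $T_i$ is not $\ve_i$-reducible in $U$ and $\ve_i\to0$.
\end{definition}

Such a varifold is stationary in $U$. Otherwise a flow supported in $U$ would decrease the mass of all nearby varifolds at a definite rate for a definite time. Lemma~\ref{stairs} would then make all nearby cycles $\ve$-reducible for one fixed $\ve$.

An \emph{annulus} about an orbit $O$ is a set $\{a<\operatorname{dist}(-,O)<b\}$ with $0<a<b$.

\begin{proposition}\label{am}
If $\alpha\ne0$, there is a stationary varifold $V$ of mass $L(\alpha)$ with the following property. For every orbit $O$, it is almost minimizing in all annuli about $O$ of sufficiently small outer radius.
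\end{proposition}

\begin{proof}
Put $L=L(\alpha)$. Call a family of $3^j$ annuli about one orbit \emph{admissible} if their radii satisfy $3b_i<a_{i+1}$. Suppose the proposition is false. Then each stationary varifold of mass $L$ fails to be almost minimizing in all members of some admissible family.

Work in the compact metrizable space $\mathcal V$ of varifolds of mass at most $L+1$. By compactness, there are $\ve>0$ and an open set $\mathcal N$ containing the stationary varifolds of mass $L$, with this property: each cycle $T$ with $|T|\in\mathcal N$ is $\ve$-reducible in all members of some admissible family.

\emph{Tightening.} The varifolds of mass $L$ outside $\mathcal N$ form a compact set, and none of them is stationary. Choose vector fields $\xi_1,\dots,\xi_s$ and a continuous map $\beta\colon\mathcal V\to I^s$ that is nonzero on this set, such that the first variation of $V$ along $\xi_a$ is at most $-1$ wherever $\beta_a(V)\ne0$. Let $f_v$ be the time one flow of $\sum v_a\xi_a$, and put $\Theta(V)=f_{\beta(V)*}V$. After multiplying $\beta$ by a small constant, we may assume that $\Theta$ strictly decreases mass wherever $\beta\ne0$.

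By compactness there is $\kappa>0$ with the following property. If $V$ has mass at most $L+\kappa$, and $V'$ is within $\kappa$ of $\Theta(V)$ and has mass at least $L-\kappa$, then $V'\in\mathcal N$.

Take a $\delta$-sweepout $\phi$ of class $\alpha$ with masses at most $L+\delta$. Extend $x\mapsto\beta(|\phi(x)|)$ multilinearly over the cells to a map $v\colon I^j\to I^s$. Let $n(y)$ denote a vertex nearest to $y\in I^j$. Apply Lemma~\ref{stairs} to the values of $\phi$, and consider $y\mapsto\phi(n(y))_{v(y)}$ on a much finer grid.

This is a sweepout of class $\alpha$. Indeed, it is flat close to $y\mapsto f_{v(y)*}\bar\phi(y)$, where $\bar\phi$ is the continuous extension of $\phi$, and scaling $v$ deforms that map to $\bar\phi$. Since $\beta$ is uniformly continuous, the varifold of its value at $y$ is close to $\Theta(|\phi(n(y))|)$. After renaming, we have the following for arbitrarily small $\delta$: a $\delta$-sweepout $\phi$ of class $\alpha$, with masses at most $L+\delta$, such that $|\phi(x)|\in\mathcal N$ whenever $\bM(\phi(x))\ge L-\kappa$. Call such vertices $x$ \emph{high}.

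\emph{Choice of annuli.} Each high vertex $x$ has an admissible family in whose members $\phi(x)$ is $\ve$-reducible. We select one member $U_x$ of each family, so that vertices of a common cell receive disjoint annuli.

Among the annuli still available at undecided vertices, select one of least outer radius $b$. At the neighboring undecided vertices, discard the annuli that meet it. Its image in $X/G$ has diameter at most $2b$, so admissibility shows that each neighbor loses at most one annulus. A vertex has at most $3^j-1$ neighbors, so the procedure can be completed.

\emph{Reduction.} For each high vertex $x$, choose a $\delta$-path in $U_x$ that lowers the mass of $\phi(x)$ by more than $\ve$. Write it as $\phi(x)+D_x(t)$, where $D_x$ is a step function of $t\in I$ and $D_x(0)=0$. Choose a continuous function $t_x\colon I^j\to I$ that equals $1$ where $n(y)=x$ and vanishes outside the open star of $x$. We may assume $\kappa<L$, so that high vertices are interior. On a sufficiently fine grid, put
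$$
\psi(y)=\phi(n(y))+\sum_{x\text{ high}}D_x(t_x(y)).
$$
At most $2^j$ summands are nonzero at each $y$, so $\psi$ is an $O(\delta)$-sweepout. It has class $\alpha$, as one sees by replacing each $D_x$ with a nearby continuous path and scaling the functions $t_x$ to zero.

The nonzero summands have disjoint supports, and for each of them $\bM(\phi(x)-\phi(n(y)))\le\delta$. Therefore
$$
\bM(\psi(y))\le\bM(\phi(n(y)))+\sum_x\Bigl(\bM\bigl(\phi(x)+D_x(t_x(y))\bigr)-\bM(\phi(x))\Bigr)+O(\delta).
$$
If $n(y)$ is high, its term in the sum is less than $-\ve$. If not, $\bM(\phi(n(y)))<L-\kappa$. So all masses of $\psi$ are at most $L-\min(\ve,\kappa)+O(\delta)$. Letting $\delta\to0$ contradicts the definition of $L$.
\end{proof}

\begin{lemma}\label{replace}
Let $V$ be stationary in $X$ and almost minimizing in $U$, and let $K\subset U$ be compact. There is a stationary varifold $V^*$ of the same mass, which equals $V$ outside $K$ and is integral in the interior of $K$.
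\end{lemma}

\begin{proof}
Write $V=\lim|T_i|$. Choose $\delta_i$ so that no $\delta_i$-path in $U$ lowers the mass of $T_i$ by more than $\ve_i$. Consider the cycles that are reached from $T_i$ by $\delta_i$-paths in $U$ and agree with $T_i$ outside $K$. A minimizing sequence among them has a flat limit $T_i^*$, by the compactness theorem for integral chains. By Lemma~\ref{path}, $T_i^*$ is reached in the same way, so it is a minimizer.

The cycle $T_i^*$ is stationary in the interior of $K$. Otherwise a flow would give cycles of smaller mass converging to it, and reversing a path from Lemma~\ref{path} would contradict minimality.

Let $V^*$ be a subsequential limit of $|T_i^*|$. It has the same mass as $V$, and it equals $V$ outside $K$. By Allard's compactness theorem it is integral in the interior of $K$. Concatenation of paths shows that $T_i^*$ is not $\ve_i$-reducible in $U$. Hence $V^*$ is stationary in $U$ as well as outside $K$, and so it is stationary in $X$.
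\end{proof}

Putting these results together with Theorem~\ref{main} gives the equivariant form of the Almgren-Pitts existence theorem.

\begin{theorem}\label{minmax}
Let a compact Lie group $G$ act isometrically on a closed Riemannian $n$-manifold $X$, and let $k$ exceed the dimension of every orbit. For every $j\ge1$ and every nonzero $\alpha\in\pi_j(\cz_k(X;A)^G)$, there is an invariant stationary integral $k$-varifold of mass $L(\alpha)>0$.

In particular, for every such $k<n$, the manifold $X$ carries a nonzero invariant stationary integral $k$-varifold.
\end{theorem}

\begin{proof}
We show that the varifold $V$ of Proposition~\ref{am} is integral. Let $x$ be a point of its support, let $O=Gx$, and put $d=\dim O$ and $\rho=\operatorname{dist}(-,O)$. For small $r$, let $V_r^*$ be given by Lemma~\ref{replace} with $K=\{r\le\rho\le3r\}$.

Near $O$, the divergence of $\rho\nabla\rho$ along any $k$-plane is at least $k-d-\text{const}\cdot\rho$, which is positive. So no nonzero stationary $k$-varifold is supported in a thin tube about $O$. Since $V_r^*$ is nonzero in $\{\rho<r\}$, its support must meet $\{\rho=2r\}$. By invariance it does so at a point $y$ at distance $2r$ from $x$. The density of $V_r^*$ at $y$ is at least $1$, so monotonicity gives $\|V_r^*\|(B(y,r))\ge c\,r^k$ with $c>0$ independent of $r$.

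The measures $\|V\|$ and $\|V_r^*\|$ give the same mass to the tube $\{\rho<4r\}$. Their restrictions to this tube project to invariant measures on $O$, which therefore coincide. It follows that $\|V\|(B(x,Cr))\ge c\,r^k$ for a constant $C$. Thus $V$ has positive density on its support, and it is rectifiable by Allard's theorem.

Now let $x$ be a point at which $V$ has a tangent plane $P$ with multiplicity $\theta$. Magnify $V_r^*$ by $1/r$ about $x$. By monotonicity, a subsequence converges as $r\to0$ to a stationary varifold $V_0$ in $T_xX$. Let $\rho_0$ be the distance from $T_xO$. The varifold $V_0$ equals $\theta|P|$ outside $\{1\le\rho_0\le3\}$, and it is integral in $\{1<\rho_0<3\}$. As in Lemma~\ref{tangent}, its mass measure is invariant under translations by $T_xO$.

The ball of radius $R$ about the origin therefore has mass $\theta\omega_kR^k$ for $R<1$, and mass $\theta\omega_kR^k+O(R^d)$ for large $R$, where $\omega_k$ is the volume of the unit $k$-ball. Since $d<k$, the monotone density ratio is constant. So the mass measure of $V_0$ is a cone, and it equals that of $\theta|P|$ everywhere. As $P$ meets $\{1<\rho_0<3\}$, the number $\theta$ is an integer.

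For the last assertion take $A=\bz/2$ and $j=n-k$. Then $X_{\le k}=X$, and the fundamental cycle is a nonzero element of $H_n(\bI_*(X;A)^G)$. By Theorem~\ref{main}, this group is $\pi_j(\cz_k(X;A)^G)$.
\end{proof}

\end{document}
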